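# Stability of a polarizable molecular Bose gas beyond the single-mode and two-state approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bogoliubov stability of a planar condensate of polarizable molecules with no ansatz for the axial wave functions and no truncation of the internal states. The theory covers parity doublets and rigid rotors. For any trap strength, we derive a stability condition in terms of one scalar Sturm–Liouville operator. With contact repulsion, we prove that it gives the exact stability boundary as the ratio $\gamma$ of zero-field splitting to trap energy tends to infinity. For doublets this boundary is algebraic. We find an instability that single-mode theories cannot describe: dielectric screening expels the density-wave roton to the two faces of the cloud. The threshold of this surface roton converges as $\gamma^{-2/5}$ and that of the spin-wave and mixed rotons as $\gamma^{-2/3}$, and we determine both coefficients. For purely dipolar doublets at zero field, the Gaussian ansatz overestimates the critical density by an asymptotic factor $\sqrt2$.

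## I. Introduction

Bose–Einstein condensates of polar molecules have now been produced [1]. A molecule's dipole moment is induced by the local electric field, which includes the field of the other molecules. When the interaction energy approaches the splitting $\Delta$ between states of opposite parity, the condensate therefore acts as a dielectric.

Wilson, Rittenhouse, and Bohn [2] showed that depolarization reduces the dipole moments in the middle of a planar condensate, and they predicted that this suppresses the roton instability of rigid dipoles [3]. Wilson *et al.* [4] and Peden *et al.* [5] developed a two-state Bogoliubov theory and found density-wave, spin-wave, and mixed rotons. Smith *et al.* [6] included more rotational states numerically and found a tilt instability, related to the ferroelectricity proposed in Ref. [7].

The stability analyses of Refs. [2,4–6] give each fluctuation the axial shape of the condensate. This single-mode approximation has been removed for fixed dipoles [3,8] and their mixtures [9]. To our knowledge it has not been removed for polarizable molecules, whose dipole moment varies across the cloud.

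In this paper, we remove both the single-mode and the two-state approximations. We obtain bounds valid for every $\gamma=\Delta/\hbar\omega$, where $\omega$ is the trap frequency, and exact thresholds at large $\gamma$. All results concern mean-field theory and its linearization, within which they are proved.

Section II describes the molecules, and Sec. III reduces the fluctuation problem to a scalar one. Section IV treats the ground state. Section V gives the stability thresholds, Sec. VI interprets them, and Sec. VII concludes. The error estimates are derived in the appendices.

## II. Single Molecule Theory

We measure energies in units of $\Delta$ and write the dipole operator as $d\,\mathbf s$. In a field $b\Delta/d$ along $z$,

$$H(b)=H_0-b\,s_z .\tag{1}$$

As in Ref. [5], we work in the basis in which $\mathbf s$ is diagonal. Internal states are functions of a label $\xi$, with inner product $\langle\cdot,\cdot\rangle$. Products and quotients of states are taken at fixed $\xi$.

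### A. Multiplets and rigid rotors

We treat two classes of molecules.

A *multiplet* has finitely many states, with $s_x=s_y=0$ and nonconstant $s_z$. The off-diagonal elements of $H_0$ are nonpositive and connect all states, and the zero-field ground state is unpolarized.

A *rigid rotor* has $\xi$ on the unit sphere, $\mathbf s=\xi$, and $H_0=\mathbf J^2/2$. All rotational states are kept.

In both cases $H(b)$ has a positive, nondegenerate ground state $\chi_b$, with energy $e(b)$, dipole moment $p=-e'(b)$, and polarizability $\alpha=p'(b)>0$. The doublet of Ref. [5], with its relative phase $\pi$ absorbed, is the multiplet $H_0=-\sigma_x/2$, $s_z=\sigma_z$. For it,

$$p=\frac{2b}{\sqrt{1+4b^2}},\qquad \alpha=\frac{2}{(1+4b^2)^{3/2}} .\tag{2}$$

### B. Polarizabilities

For any positive normalized state $\chi$, define $A_\chi=H_0-(H_0\chi)/\chi$. Then $A_\chi\chi=0$, and for the two classes respectively

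$$\langle\chi w,A_\chi\chi w\rangle=\tfrac12\sum_{\xi\ne\xi'}|H_{0,\xi\xi'}|\chi_\xi\chi_{\xi'}|w_\xi-w_{\xi'}|^2
\quad\text{or}\quad\tfrac12\int\chi^2|\nabla_\xi w|^2d\xi .\tag{3}$$

With $\tilde s_j=s_j-\langle\chi,s_j\chi\rangle$, the polarizabilities at recoil energy $t\ge0$ are

$$\alpha_j(t)=2\langle\tilde s_j\chi,(A_\chi+t)^{-1}\tilde s_j\chi\rangle .\tag{4}$$

They are nonincreasing in $t$. For $\chi=\chi_b$ we have $A_\chi=H(b)-e(b)$, so $\alpha_z(0)=\alpha$. The transverse polarizability $\alpha_\perp=\alpha_x(0)$ is zero for a multiplet. For a rotor it equals $p/b$, by rotational invariance.

## III. Many-Body Energy and Bogoliubov–de Gennes Analysis

### A. Energy functional

Let $M$ be the molecular mass, $l=\sqrt{\hbar/M\omega}$, and $g_d=4\pi d^2/3$. We measure lengths in units of $l\sqrt\gamma$ and densities in units of $\Delta/g_d$. We allow a state-independent contact coupling $Gg_d\ge0$. The mean-field energy is

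$$E=\int d^3r\left[\frac{|\nabla\Psi|^2}{2\gamma^2}+\frac{z^2n}{2}+\langle\Psi,H(\beta)\Psi\rangle+\frac G2n^2+\frac{3|\mathbf P_L|^2-|\mathbf P|^2}{2}\right].\tag{5}$$

Here $\beta\ge0$ is the applied field, $n=|\Psi|^2$, $\mathbf P=\langle\Psi,\mathbf s\Psi\rangle$, and $\mathbf P_L$ is the curl-free part of $\mathbf P$. The last term is the dipolar interaction, whose Fourier kernel is $3\hat{\mathbf q}\hat{\mathbf q}-1$.

For the doublet with $G=0$, this is the model of Ref. [5] before the Gaussian ansatz is made. The parameters $\beta$ and $\gamma$ are the same as there. The interaction parameter $D$ of Ref. [5] fixes the areal density, $N=\int n\,dz=4\pi D\gamma^{-3/2}$.

### B. Bogoliubov theory

The condensate $f(z)$ minimizes Eq. (5) at fixed $N$ among states that are uniform in the plane and symmetric about the $z$ axis. For such states the dipolar term is $P^2$, with $P=P_z$, and the energy is convex in $f^2$. The standard argument [10] gives a unique positive minimizer, which is even in $z$. It obeys

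$$Lf=0,\qquad L=-\frac{\partial_z^2}{2\gamma^2}+\frac{z^2}2+Gn+H(\beta-2P)-\mu .\tag{6}$$

Since $f>0$, we have $L\ge0$.

Let $u(z)e^{ikx}$, with $k>0$, be a Fourier component of the real part of a fluctuation. Define

$$t=k^2/2\gamma^2,\qquad \nu=\langle f,u\rangle,\qquad \mathbf m=\langle f,\mathbf su\rangle .$$

Thus $2\nu$ and $2\mathbf m$ are the density and polarization fluctuations. The second variation of the energy is proportional to

$$Q_k[u]=\tfrac12\int\langle u,(L+t)u\rangle dz+G\|\nu\|^2+3\|\mathbf m_L\|^2-\|\mathbf m\|^2 ,\tag{7}$$

where $\|\cdot\|$ includes integration over $z$.

If $\mathcal M$ is the operator of the form $2Q_k$, the squared Bogoliubov frequencies are the eigenvalues of $(L+t)^{1/2}\mathcal M(L+t)^{1/2}$. Hence the gas is *stable*, meaning that all frequencies are real, exactly when $Q_k\ge0$ for all $k>0$.

### C. Reduction to a scalar problem

The reduction has three steps. First, write $f=\sqrt n\,\chi$. The ground-state substitution [11], which is an integration by parts using $Lf=0$, gives

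$$\int\langle u,Lu\rangle dz=\frac{\|f\,\partial_z(u/f)\|^2}{2\gamma^2}+\int\langle u,A_\chi u\rangle dz .\tag{8}$$

Second, at each $z$ write $u=\nu\chi/\sqrt n+v$ with $v\perp\chi$. Then $m_j=p\nu\delta_{jz}+\sqrt n\langle\tilde s_j\chi,v\rangle$, where $p=P/n$. The three vectors $\tilde s_j\chi$ lie in different symmetry sectors of $A_\chi$, so the Cauchy–Schwarz inequality gives

$$\begin{aligned}\tfrac12\langle u,(A_\chi+t)u\rangle+G|\nu|^2&=\Big(G+\frac t{2n}\Big)|\nu|^2+\tfrac12\langle v,(A_\chi+t)v\rangle\\&\ge\frac{|m_z|^2}{S}+\frac{|m_x|^2+|m_y|^2}{T},\end{aligned}\tag{9}$$

with the local susceptibilities

$$S(z,t)=\frac{p^2}{G+t/2n}+n\alpha_z(t),\qquad T(z,t)=n\alpha_x(t).\tag{10}$$

For multiplets, $T=0$ and the terms containing $1/T$ are absent. Equality holds in Eq. (9) for $u=fw$, where

$$nw=\frac{p\,\mathcal E_z}{G+t/2n}+\frac{2n}{\chi}\sum_j\mathcal E_j(A_\chi+t)^{-1}\tilde s_j\chi\tag{11}$$

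and $\boldsymbol{\mathcal E}(z)$ is arbitrary. In that case $\mathbf m=(T\mathcal E_x,T\mathcal E_y,S\mathcal E_z)$.

Third, $\mathbf m-\mathbf m_L$ is divergence free, so it has the form $(i\phi'/k,\,m_y,\,\phi)$ for a scalar function $\phi(z)$. Completing the square gives

$$3|m_z-\phi|^2+\Big(\frac1S-1\Big)|m_z|^2\ge3\,\frac{1-S}{1+2S}|\phi|^2,$$

and likewise for $m_x$. Dropping the first term on the right of Eq. (8), we obtain

$$Q_k[u]\ge3F_k[\phi]+\int\Big(\frac1T-1\Big)|m_y|^2dz,\tag{12}$$

where

$$F_k[\phi]=\int\left(\frac{|\phi'|^2}{k^2\epsilon_\perp}+\frac{|\phi|^2}{\epsilon_\parallel}\right)dz,\qquad
\frac1{\epsilon_\parallel}=\frac{1-S}{1+2S},\quad\frac1{\epsilon_\perp}=\frac{1-T}{1+2T}.\tag{13}$$

The $\epsilon$'s are permittivities of Clausius–Mossotti form.

*For every $\gamma$, the gas is therefore stable if $T\le1$ and $-\partial_z\epsilon_\perp^{-1}\partial_z+k^2\epsilon_\parallel^{-1}\ge0$ for all $k$.* This operator is scalar however many internal states there are. We will also use

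$$\frac3{\epsilon_\parallel}=1-S+\frac{2(1-S)^2}{1+2S}\ge1-S .\tag{14}$$

## IV. The Mean-Field Ground State at Large Splitting

We now take $G>0$, returning to $G=0$ in Sec. V D. The symbols $C$ and $c$ denote positive constants that are independent of $\gamma$ and locally uniform in $(\beta,G,N)$.

If the axial kinetic energy is omitted, the local field $b(n)$ at density $n$ is the unique solution of

$$b+2np(b)=\beta,\qquad\text{so that}\quad b'(n)=-\frac{2p}{1+2n\alpha}.\tag{15}$$

The local chemical potential $\mu_{\rm loc}(n)=Gn+e(b(n))$ has positive slope $G_{\rm eff}=G+2p^2/(1+2n\alpha)$. The Thomas–Fermi profile $\bar n(z)$ is defined by

$$\mu_{\rm loc}(\bar n)-e(\beta)=\tfrac12(R^2-z^2)_+,\qquad\int\bar n\,dz=N,\tag{16}$$

where $x_+=\max(x,0)$. We put $\bar\chi=\chi_{b(\bar n)}$ and use bars for quantities built from $\bar n$ and $\bar\chi$. The central density $n_c=\bar n(0)$ increases with $N$, and we write $b_c=b(n_c)$.

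Rigorous Thomas–Fermi limits are known for mixtures with contact interactions [12]. Here we must also control the internal state through the edge of the cloud. Appendix A shows that, with $\delta=(\ln\gamma/\gamma)^{1/2}$,

$$|n-\bar n|+|\chi/\bar\chi-1|\le C\delta\ \text{ everywhere},\qquad\|f'\|^2\le C\ln\gamma,\tag{17a}$$

$$n(z)\le C\exp[-\gamma^{3/4}(|z|-R-C\delta)].\tag{17b}$$

It also shows that $p$ and $\alpha_j(t)$ are within $C\delta$ of their Thomas–Fermi values, uniformly in $t$. For $|z|\le R/2$, all these pointwise errors improve from $C\delta$ to $C\gamma^{-3/4}$.

## V. Stability of the Ground State

### A. The stability boundary

Let $\bar S(n,t)$ and $\bar T(n,t)$ denote Eq. (10) evaluated in the state $\chi_{b(n)}$. At $t=0$,

$$\bar S(n)=\frac{p^2}{G}+n\alpha,\qquad\bar T(n)=n\alpha_\perp .\tag{18}$$

These depend on the molecule only through its Stark shift. Define

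$$\Sigma=\max_{0\le n\le n_c}\max\{\bar S(n),\bar T(n)\}.\tag{19}$$

*For all sufficiently large $\gamma$, the gas is stable if $\Sigma<1$ and unstable if $\Sigma>1$.*

If $\Sigma<1$, then $S(z,t)\le S(z,0)\le\Sigma+C\delta<1$, and the same holds for $T$. Equation (12) then gives stability.

If $\Sigma>1$, then $\bar S$ or $\bar T$ exceeds one on some closed interval inside the cloud. Choose a fixed smooth $\phi$ supported there and take $k=\gamma^{1/2}$, so that both $t$ and $1/k$ tend to zero. The trial fluctuations (B1) or (B2) of Appendix B then have $Q_k<0$.

### B. Doublets and rotors

For the doublet at $\beta>0$, Eqs. (2), (15), and (18) give

$$2b(1+4b^2)(1-\bar S)=3b-8(G^{-1}-1)b^3-\beta .\tag{20}$$

The cubic is concave for $G\le1$ and increasing for $G\ge1$. It is therefore positive on $[b_c,\beta]$ exactly when it is positive at both ends. *The stable region is*

$$\boxed{\;4\beta^2(1-G)<G\qquad\text{and}\qquad n_c<\frac{(\beta-b_*)\sqrt{1+4b_*^2}}{4b_*}\;}\tag{21}$$

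where $b_*$ is the root of the cubic in $(0,\beta)$. This root is unique and simple when the first condition holds. At $\beta=0$ we have $\bar S=2n$, and the condition is $n_c<1/2$.

The first condition in Eq. (21) comes from the faces of the cloud and does not involve the density. The second comes from the center.

For $G<1$ the two boundaries meet at $\beta_s=\frac12\sqrt{G/(1-G)}$. There the cubic equals $\beta(1-x)(2x^2+2x-1)$ with $x=b/\beta$. The corner therefore lies at

$$b_c/\beta=1/(1+\sqrt3),\tag{22}$$

independently of $G$.

For the rotor at $\beta>0$ we have $\bar T=(\beta-b)/2b$. The tilt condition $\bar T<1$, which must be imposed along with $\bar S<1$, becomes

$$b_c>\beta/3,\qquad\text{that is,}\qquad n_c<\frac{\beta}{3p(\beta/3)} .\tag{23}$$

The tilt instability of Ref. [6] thus begins when the macroscopic field $\beta-3P$ vanishes at the center.

A surface boundary exists for every molecule of Sec. II at every $\beta>0$. Indeed, when $\bar S(0)=p(\beta)^2/G=1$, Eq. (15) gives

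$$\bar S'(0)=-4\alpha+\alpha=-3\alpha<0 ,\tag{24}$$

while $\bar T(0)=0$. For an interval of central densities, the maximum in Eq. (19) is then attained only at $n=0$.

### C. Thresholds at finite splitting

Let $(\beta,G,N)$ depend on $\gamma$ and converge to a point with $\Sigma=1$, and let $\eta$ measure the distance beyond the boundary. We call $\eta_c$ the threshold if, for large $\gamma$, the gas is stable when $\limsup\eta/\eta_c<1$ and unstable when $\liminf\eta/\eta_c>1$. The following two laws are derived in Appendix C. Their coefficients are evaluated at the limit point.

*Surface roton.* Suppose that the maximum in Eq. (19) is attained only by $\bar S(0)$, and put $\eta=p(\beta)^2/G-1$. Then

$$\boxed{\;\eta_c=K\left(\frac{\alpha^3R^2}{p^6}\right)^{1/5}\gamma^{-2/5}\;}\tag{25}$$

with $p$ and $\alpha$ taken at the applied field. The constant $K=5(J/12)^{1/5}$ is the same for all molecules, with

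$$J=\inf_\Phi\int_0^\infty|\Phi'|^2dx\int_0^\infty\frac{|\Phi|^2}{x}dx\left(\int_0^\infty x|\Phi|^2dx\right)^3 .\tag{26}$$

The infimum is over normalized $\Phi$ with $\Phi(0)=0$, and $3.45<K<3.64$.

For $\eta=O(\eta_c)$, every unstable mode has a physical wave number of order $\gamma^{1/10}/l$. Its polarization fluctuation is concentrated within a distance of order $\gamma^{-2/5}R$ of the faces $z=\pm R$.

*Central roton.* Suppose that the maximum is attained only by $\bar S(n_c)$, with $\bar S'(n_c)>0$, and put $\eta=\bar S(n_c)-1$. Then

$$\eta_c=\frac32\left(\frac{3S_2S_t}{\bar\epsilon_\perp}\right)^{1/3}\gamma^{-2/3},\qquad S_2=\frac{\bar S'}{2G_{\rm eff}},\quad S_t=-\partial_t\bar S,\tag{27}$$

with all quantities taken at $n=n_c$ and $t=0$. Near threshold the unstable wave numbers are of order $\gamma^{1/6}/l$.

For the doublet, Eqs. (25) and (27) cover the entire boundary except the corner. At zero field, for example, $\eta_c=\frac32(3/G)^{1/3}\gamma^{-2/3}$.

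### D. The purely dipolar doublet at zero field

At $G=\beta=0$ the condensate is exactly Gaussian and unpolarized. Since $Q_k$ is affine in $D$, there is a single threshold $D_c$. Put $\zeta=\sqrt\gamma\,z$, $q=k/\sqrt\gamma$, and $X=8\sqrt\pi D$. Then

$$2n=\frac X\gamma e^{-\zeta^2},\qquad S=\frac{Xe^{-\zeta^2}}{\gamma+q^2/2}.$$

For a lower bound we use Eq. (14), the inequality $e^{-\zeta^2}\le\operatorname{sech}^2\zeta$, and the Pöschl–Teller bound

$$-\partial_\zeta^2+\lambda^2\ge\lambda(\lambda+1)\operatorname{sech}^2\zeta$$

with $\lambda=q/\sqrt3$. Together they give $F_k\ge0$ whenever $X/(\gamma+q^2/2)\le1+1/\lambda$.

For an upper bound we insert $u=e^{-(a-1)\zeta^2/2}\sigma_z\chi_0$ into Eq. (7) and use $\|\mathbf m_L\|^2\le(a/2q^2)\|\mathbf m\|^2$. For every $\gamma$, we obtain

$$\min_{q>0}\Big(\gamma+\frac{q^2}2\Big)\Big(1+\frac{\sqrt3}q\Big)\le8\sqrt\pi D_c\le\inf_{\substack{a>1\\ q^2>3a/2}}\frac{\gamma+\frac{q^2}2+\frac{(a-2)^2}{4(a-1)}}{\sqrt{1-1/a}\,\big(1-\frac{3a}{2q^2}\big)} .\tag{28}$$

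The left side is at least $\gamma+\min_q(q^2/2+\sqrt3\gamma/q)$. The right side, at $q=(\sqrt3\gamma)^{1/3}$ and $a=q/\sqrt3$, exceeds this by $O(\gamma^{1/3})$. Hence

$$D_c=\frac{\gamma}{8\sqrt\pi}\left[1+\frac32\Big(\frac3\gamma\Big)^{1/3}+O(\gamma^{-2/3})\right].\tag{29}$$

The Gaussian ansatz of Ref. [5] fixes $a=2$ and gives $8\sqrt\pi D_c\sim\sqrt2\,\gamma$. Although it describes the condensate exactly here, it misses the narrowing of the spin wave.

## VI. Physical Picture of the Instabilities

The two terms of $\bar S$ represent the two ways of making a polarization wave. Molecules can move, which gives $p^2/G$, or their dipole moments can change, which gives $n\alpha$. On the roton boundary these terms sum to one, and by Eq. (11) they are the shares of the two mechanisms in the soft fluctuation. The central roton is a pure spin wave at zero field and becomes mixed as the field grows, as in Ref. [5].

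The density-wave roton behaves differently. For rigid dipoles, $\bar S$ is constant across the cloud. For polarizable molecules, Eq. (24) contains two competing effects. Moving inward from a face, screening weakens the dipoles and contributes $-4\alpha$, while polarizability softens the gas and contributes $+\alpha$. Screening wins, so the dilute faces are less stable than the gas beneath them.

The roton is consequently drawn outward by a potential linear in the depth. It is kept from the very edge by the kinetic cost $t/2n$ of modulating a dilute gas. The balance of these effects with the electrostatic cost of localization gives the exponent $2/5$.

A single-mode theory replaces $n$ by its average $\int n^2dz/N$, and at large $\gamma$ it tests $\bar S$ only at that density. For doublets, $3b-2b^3/\beta_s^2$ has maximum $\sqrt2\beta_s$. By Eq. (20), such a theory predicts a window of stable densities at every field up to $\sqrt2\beta_s$. Equation (21) shows that there is no such window above $\beta_s$. In a thick layer, the suppression of the roton by screening [2] survives only as the shift (25).

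The smooth crossover of Ref. [5] is also replaced by a corner. At the point (22), the instability jumps from the center to the faces. Its density-wave share $p^2/G$ jumps from $[1+(3+2\sqrt3)(1-G)]^{-1}$ to one.

## VII. Conclusion

We have determined the large-$\gamma$ stability boundary of a planar molecular condensate with all axial modes and all internal states. For doublets it is given by Eq. (21). For every molecule considered, part of the boundary is set by a surface roton with the threshold law (25).

At general $\gamma$ we have obtained bounds rather than the exact boundary. The surface law also converges slowly: its shift is of order ten percent at $\gamma\sim10^4$. Quantum fluctuations and losses are not included. For $G$ and $n_c$ of order one, the gas is both thick and dilute when $\hbar\omega\ll\Delta\ll\hbar^2/Ma_{dd}^2$, where $a_{dd}=Md^2/3\hbar^2$. This favors weak traps, moderate dipole moments, and tunable splittings such as those discussed in Ref. [5]. The nonlinear state beyond the surface instability remains to be determined.

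## Appendix A: Ground-State Estimates

Here we derive the estimates stated in Sec. IV.

*Density and polarization.* Put $U=(z^2-R^2)_+/2$, $\bar A=A_{\bar\chi}$, and $\bar\mu=e(\beta)+R^2/2$. Completing squares shows that the planar energy, up to a constant, equals

$$\int\left[\frac{|f'|^2}{2\gamma^2}+Un+\langle f,\bar Af\rangle+\frac G2(n-\bar n)^2+(P-\bar P)^2\right]dz .\tag{A1}$$

Every term is nonnegative. As a trial state take $\bar f=\sqrt{\bar n}\,\bar\chi$, cut off linearly within $1/\gamma$ of each face and renormalized. Since $\bar n$ vanishes linearly at the faces, this gives the value $O(\gamma^{-2}\ln\gamma)$. Each term of Eq. (A1) obeys the same bound for the minimizer. In particular, $\|f'\|^2\le C\ln\gamma$.

Now use $\|g\|_\infty^2\le\|g\|\|g'\|$ and $|n'|+|P'|\le C\sqrt n|f'|$. These give

$$\|n-\bar n\|_\infty^2+\|P-\bar P\|_\infty^2\le C\delta^2\big(1+\|n\|_\infty^{1/2}\big).$$

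Thus $n$ is bounded and both differences are $O(\delta)$. Equation (6) reads

$$\frac{f''}{2\gamma^2}=(U+\bar A+B)f,\qquad B=G(n-\bar n)+2(P-\bar P)s_z-(\mu-\bar\mu).\tag{A2}$$

Pairing with $f$, integrating, and using the bounds on Eq. (A1) gives $|\mu-\bar\mu|\le C\delta^2$. Hence $|B|\le C\delta$.

It follows that $(\sqrt n)''\ge2\gamma^2(U-C\delta)\sqrt n$. For $|z|\ge R+C'\delta$ the coefficient exceeds $\gamma^{3/2}$. Comparison with an exponential proves Eq. (17b).

The function $f(z,\xi)$ itself is also uniformly bounded and tends to zero as $|z|\to\infty$. For the rotor this follows from the local maximum estimate for the elliptic inequality $-f''/2\gamma^2+H_0f\le Cf$, in the variable $\gamma z$.

*Internal state.* Fix $z_*$, and let $\chi_*$ and $A_*$ be the values of $\bar\chi$ and $\bar A$ there. On states $h\perp\chi_*$ define

$$|h|_*=\sup_{\tau\ge0}e^{c\tau}\max_\xi|e^{-\tau A_*}h|,$$

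with $c$ smaller than the gap of $A_*$. This norm is uniformly equivalent to the maximum norm, by the gap and the boundedness of the heat kernel at $\tau=1$.

It satisfies $|e^{-\tau A_*}h|_*\le e^{-c\tau}|h|_*$. Differentiating at $\tau=0$ shows that any linear functional $\mathcal J$ of unit norm with $\mathcal J(h)=|h|_*$ obeys $\mathcal J(A_*h)\ge c|h|_*$.

Consider an interval on which $b(\bar n)$ stays within $C\delta$ of its value at $z_*$. There Eq. (A2) holds with $A_*$ in place of $\bar A$ and a diagonal remainder $B_*=O(\delta)$. Write $f=a\chi_*+h$ with $h\perp\chi_*$. Positivity of $f$ and $\chi_*$ gives $|\langle\chi_*,B_*f\rangle|\le C\delta a$. Projecting Eq. (A2), and applying $\mathcal J$ to its orthogonal part, gives

$$\frac{a''}{2\gamma^2}\le(U+C\delta)a,\qquad\frac{|h|_*''}{2\gamma^2}\ge(U+c-C\delta)|h|_*-C\delta a .$$

The second inequality is understood for the smooth function $\mathcal J(h(z))$ that touches $|h|_*$ from below, which suffices for the maximum principle. For a large constant $C_1$, the function $Y=|h|_*-C_1\delta a$ therefore obeys

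$$Y''\ge2\gamma^2(U+c/2)\,Y .\tag{A3}$$

First take $|z_*|\le R-C_2\delta$, with $C_2$ large enough that $n(z_*)\ge\delta$. Comparison with a hyperbolic cosine on $|z-z_*|\le\delta$ gives $Y(z_*)\le Ce^{-\sqrt c\,\gamma\delta}$. Since $\sqrt n\le a+C|h|_*$, it follows that $a\ge\sqrt\delta/2$ and $|h|_*\le C\delta a$ at $z_*$. Thus $\chi/\bar\chi=1+O(\delta)$ there.

Next take $z_*=R$ and the interval $[R-C_2\delta,\infty)$. By the result just obtained, $Y\le0$ at the left end if $C_1$ is large. Also $Y\to0$ at infinity. Equation (A3) excludes a positive maximum, so $Y\le0$ throughout. This completes Eq. (17a).

*Interior.* On $|z|\le7R/8$, the difference $g=f-\bar f$ is $O(\delta)$. Expanding Eq. (A2) gives

$$\frac{g''}{2\gamma^2}=\bar Ag+2G\langle\bar f,g\rangle\bar f+4\langle s_z\bar f,g\rangle s_z\bar f+O(\delta^2).$$

The operator acting on $g$ is bounded below by a positive constant. Hence $|g|''\ge2\gamma^2(c|g|-C\delta^2)$, and so $|g|$ and $|B|$ are $O(\delta^2)$ on $|z|\le3R/4$. Repeating the argument for Eq. (A3) with $\gamma^{-3/4}$ in place of $\delta$ gives the improved estimate on $|z|\le R/2$.

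*Polarizabilities.* Equation (4) is equivalent to

$$\alpha_j(t)=2\sup_w\frac{|\mathrm{Cov}(s_j,w)|^2}{\langle\chi w,A_\chi\chi w\rangle+t\,\mathrm{Var}(w)},$$

where the covariance and variance have weight $\chi^2$. Write these as double sums over differences $w_\xi-w_{\xi'}$, and use Eq. (3). Replacing $\bar\chi$ by $\chi$ changes the denominator by a factor $1+O(\delta)$ and the covariance by at most $C\delta\,\mathrm{Var}(w)^{1/2}$. By the gap, the denominator is at least $c\,\mathrm{Var}(w)$. Hence $\alpha_j(t)$ changes by $O(\delta)$, or by $O(\gamma^{-3/4})$ in the interior.

## Appendix B: Trial Fluctuations

Here we show that the bound (12) is asymptotically attained. Let $\phi=\ell^{-1/2}\Phi((z-z_*)/\ell)$, where $\Phi$ is fixed, smooth, normalized, and compactly supported. Assume that $\delta\ll\ell\le1$ and $k\ell\ge1$. On the support, assume that $\bar n\ge c\ell$ and $t\le C\bar n^2$. Then there are fluctuations $u$ with, respectively,

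$$Q_k[u]\le3\bar F_k[\phi]+r,\tag{B1}$$

$$Q_k[u]\le\int\bar T(1-\bar T)|\phi|^2dz+r,\tag{B2}$$

where $r=C\delta+C\gamma^{-2}\ell^{-3}\ln\gamma$. If the support lies in $|z|\le R/2$, then $\delta$ may be replaced by $\gamma^{-3/4}$ in $r$.

For Eq. (B1), let $h$ be the right side of Eq. (11), evaluated with Thomas–Fermi quantities and

$$\boldsymbol{\mathcal E}=\left(\frac{3i\phi'}{k(1+2\bar T)},\;0,\;\frac{3\phi}{1+2\bar S}\right).$$

Take $u=fh/n$, with the exact $f$ and $n$. Since $\mathbf m_L$ is an orthogonal projection,

$$\|\mathbf m_L\|\le\|\mathbf m-(i\phi'/k,0,\phi)\| .$$

With this bound and Thomas–Fermi values throughout, the terms of $Q_k$ other than the axial term of Eq. (8) sum to $3\bar F_k[\phi]$. There are three corrections.

1. The quantities $\nu=\langle\chi,\chi h\rangle$ and $\mathbf m=\langle\chi,\mathbf s\chi h\rangle$ differ from their Thomas–Fermi values by at most $C\delta|\boldsymbol{\mathcal E}|$.

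2. The Thomas–Fermi value of $\langle u,(A_\chi+t)u\rangle$ is at most $C(\bar n+t/\bar n)|\boldsymbol{\mathcal E}|^2\le C\bar n|\boldsymbol{\mathcal E}|^2$. By Eq. (3), the exact value differs by a factor $1+O(\delta/\bar n)$. The error is at most $C\delta|\boldsymbol{\mathcal E}|^2$.

3. Uniformly in $\xi$, we have $|h|\le C\ell^{-1/2}$ and $|h'|\le C\ell^{-3/2}$. The axial term is therefore at most
$$C\gamma^{-2}\int\left(\frac{\max_\xi|h'|^2}{n}+\frac{\max_\xi|h|^2\,|f'|^2}{n^2}\right)dz\le C\gamma^{-2}\ell^{-3}\ln\gamma .$$

This proves Eq. (B1). Equation (B2) follows in the same way with $\boldsymbol{\mathcal E}=(0,\phi,0)$, for which $\mathbf m_L=0$.

## Appendix C: Threshold Laws

Here we derive Eqs. (25) and (27). Under either hypothesis, $T\le1-c$ for large $\gamma$. By Eqs. (12) and (14), an unstable mode then supplies a normalized $\phi$ with

$$\int\left[\frac{3|\phi'|^2}{k^2\epsilon_\perp}+(1-S)|\phi|^2\right]dz<0 .\tag{C1}$$

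### 1. Surface roton

Put $\ell=\gamma^{-2/5}$, $y=R-|z|$, and $k=\kappa\ell^{-3/2}$, so that $t=\kappa^2\ell^2/2$. Equation (10) and Sec. IV give

$$1-S\ge V-\eta-C\delta,\qquad V=\bar S(0)-\bar S(\bar n)+\frac{p(z)^2}{G}\frac{t}{t+2Gn}.$$

By Eq. (24) and the hypothesis, $\bar S(0)-\bar S(\bar n)\ge cy_+$. Instability thus implies

$$\int\left[\frac{3|\phi'|^2}{k^2\epsilon_\perp}+V|\phi|^2\right]dz\le\eta+C\delta,\tag{C2}$$

in which both terms are nonnegative. Consider a sequence of unstable modes with $\gamma\to\infty$ and $\eta\le C\ell$. Note that $\delta=o(\ell)$.

*Upper bound on $\kappa$.* We have

$$V\ge cy_++\frac{ct}{t+y_++\delta}\ge c\min(1,\sqrt t)-C\delta .$$

Equation (C2) then forces $t\le C\ell^2$, so $\kappa\le C$.

*Lower bound on $\kappa$.* At least half of the weight of $\phi$ lies in a set $\Omega$ on which $V\le C\ell$. On $\Omega$ we have $y\le C\ell$ and $n\ge t$. By Eq. (17b), its length is at most $C\ell+2\gamma^{-3/4}\ln(C/t)$. Also $\|\phi\|_\infty^2\le\|\phi'\|\le C\kappa/\ell$. Therefore

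$$\tfrac12\le C\kappa\left[1+\gamma^{-7/20}\ln(C/\kappa^2\ell^2)\right],$$

which keeps $\kappa$ away from zero. We pass to a subsequence on which $\kappa$ converges.

*The limit.* Near each face use the scaled depth $x=y/\ell$. At the limit point $G=p^2$ and $G_{\rm eff}(0)=3p^2$. On compact subsets of $x>0$ we then have $n=(R\ell x/3p^2)(1+o(1))$, and hence

$$\frac V\ell\to\frac{\alpha R}{p^2}x+\frac{3\kappa^2}{4Rx},\qquad\epsilon_\perp\to1 .$$

In addition, $V/\ell\ge cx$ for $x>0$, and $V/\ell\ge c\ell/\delta\to\infty$ for $x\le0$.

The rescaled functions $\sqrt\ell\,\phi$ are thus bounded in $H^1$ and lose no weight at infinity. Along a subsequence they converge to two functions, one for each face, which vanish for $x\le0$ and have total weight one. Lower semicontinuity in Eq. (C2) gives $\liminf\eta/\ell\ge\Lambda$, where

$$\Lambda=\inf_{\kappa,\Phi}\int_0^\infty\left[\frac{3|\Phi'|^2}{\kappa^2}+\frac{3\kappa^2|\Phi|^2}{4Rx}+\frac{\alpha R}{p^2}x|\Phi|^2\right]dx \tag{C3}$$

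and $\Phi$ is normalized with $\Phi(0)=0$.

Equations (7)–(9) also give $\|m_z-\phi\|^2\le\|\mathbf m_L\|^2\le C\ell\|m_z\|^2$. The polarization fluctuation is therefore localized along with $\phi$.

*The converse.* Choose $\kappa$ and a smooth $\Phi$, compactly supported in $x>0$, that nearly attain $\Lambda$, and place $\Phi$ at one face. Equation (B1) applies with $r=o(\ell)$. Expanding $\bar F_k$ as above gives

$$Q_k\le\ell\Lambda'-\eta+o(\ell+|\eta|),$$

with $\Lambda'$ arbitrarily close to $\Lambda$. Hence $\eta_c=\Lambda\ell$.

*The constant.* Call the three integrals in Eq. (C3) $I_1$, $I_2$, and $I_3$. Then

$$I_1+I_2+I_3\ge5\,[I_1I_2(I_3/3)^3]^{1/5}.$$

The right side does not change with $\kappa$ or under dilation of $\Phi$, and these two freedoms allow $I_1=I_2=I_3/3$. Thus $\Lambda=5(J\alpha^3R^2/12p^6)^{1/5}$, which is Eq. (25).

The function $\Phi\propto xe^{-x^2/2}$ gives $J\le24/\pi^2$. For a lower bound, the Dirichlet ground energy of $-\partial_x^2+x$ is the Airy value $a_1=2.338\ldots$. By dilation this implies $\|\Phi'\|^2\langle x\rangle^2\ge4a_1^3/27$. Since $\langle x\rangle\langle1/x\rangle\ge1$, we get $J\ge4a_1^3/27$. These two bounds give $3.45<K<3.64$.

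### 2. Central roton

Put $\ell=\gamma^{-1/3}$ and $k=\kappa\ell^{-2}$, so that again $t=\kappa^2\ell^2/2$. Let $V=\bar S(n_c)-\bar S(\bar n,t)$ for $|z|\le R/2$, and let $V$ be a small positive constant elsewhere. The interior estimate gives Eq. (C2) with $\gamma^{-3/4}=o(\ell^2)$ in place of $\delta$. Moreover,

$$V\ge c\min(z^2,1)+c\min(t,1).$$

For $\eta\le C\ell^2$ this gives $\kappa\le C$ and places half of the weight in $|z|\le C\ell$. Since $\|\phi\|_\infty^2\le C\kappa/\ell$, it follows that $\kappa\ge c$.

With $x=z/\ell$, the same compactness argument bounds $\liminf\eta/\ell^2$ from below by the ground energy of

$$-\frac{3}{\bar\epsilon_\perp\kappa^2}\partial_x^2+S_2x^2+\frac{S_t\kappa^2}2 .$$

This energy is $\kappa^{-1}(3S_2/\bar\epsilon_\perp)^{1/2}+S_t\kappa^2/2$, and its minimum over $\kappa$ is the coefficient in Eq. (27). Equation (B1) gives the matching upper bound, because $r=O(\gamma^{-3/4})=o(\ell^2)$.

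## References

[1] N. Bigagli *et al.*, Nature **631**, 289 (2024); Z. Shi *et al.*, arXiv:2508.20518.

[2] R. M. Wilson, S. T. Rittenhouse, and J. L. Bohn, New J. Phys. **14**, 043018 (2012).

[3] L. Santos, G. V. Shlyapnikov, and M. Lewenstein, Phys. Rev. Lett. **90**, 250403 (2003).

[4] R. M. Wilson, B. M. Peden, C. W. Clark, and S. T. Rittenhouse, Phys. Rev. Lett. **112**, 135301 (2014).

[5] B. M. Peden, R. M. Wilson, M. L. McLanahan, J. Hall, and S. T. Rittenhouse, *Two-state Bogoliubov theory of a molecular Bose gas*, arXiv:1509.09268.

[6] J. C. Smith, S. T. Rittenhouse, R. M. Wilson, and B. M. Peden, *Bogoliubov theory of a Bose-Einstein condensate of rigid rotor molecules*, arXiv:2008.04865.

[7] C.-H. Lin *et al.*, *Interaction induced ferro-electricity in the rotational states of polar molecules*, arXiv:0907.3125.

[8] D. Baillie and P. B. Blakie, *A general theory of flattened dipolar condensates*, arXiv:1407.4252.

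[9] A.-C. Lee, D. Baillie, and P. B. Blakie, *Stability of a flattened dipolar binary condensate: emergence of the spin roton*, arXiv:2206.08551.

[10] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[11] See, for example, L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[12] A. Aftalion, B. Noris, and C. Sourdis, arXiv:1403.4695; C. Gallo, arXiv:1407.4974.
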